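# A short proof of background independence for quantum Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taslimi Tehrani and Zahn proved that the observable algebras of perturbative Yang–Mills theory on a four-dimensional globally hyperbolic spacetime carry a flat connection over the space of backgrounds. We give a short proof. The gauge anomaly and the obstruction to background independence form a single cocycle, which two explicit homotopies trivialize. The counterterm is implemented by reading its variables off the Hessian of the total action. Flatness then follows from the Jacobi identity.

## 1. Previous results and what is new

The theorem is due to Taslimi Tehrani and Zahn [TZ, Theorems 3.13, 3.15, 3.20]. It is restated below as Theorems A and B. To my knowledge theirs is the only proof. It establishes three properties of the anomaly by separate calculations, checks BRST invariance and flatness term by term, and removes the obstruction by a double induction. It relies on the classification of local BRST cohomology [BBH] and on Hollands' theorem that gauge anomalies are absent [Ho]. Building on [TZ], Zahn [Z3] later showed that gauge anomalies can be removed while preserving perturbative agreement.

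What is new here is the proof, which is simpler in four ways.

1. One commutator argument (Lemma 1) replaces Theorem 3.8 and the whole appendix of [TZ].
2. One induction on $\hbar$ removes the gauge anomaly and the obstruction together. The only cohomology needed is computed by hand in Lemma 5. Neither [BBH] nor Hollands' theorem is used.
3. The change of scheme is a function of the Hessian of the total action (Lemma 6). Its compatibility with field independence and perturbative agreement, a delicate point in [TZ], is then automatic.
4. On local functionals, the connection differs from an evidently flat one by a BRST homotopy. No anomaly terms have to be expanded.

No lemma of [TZ] is used. The results we quote concern the free theory and are stated in Section 2.

Several ideas are borrowed. The odd background variation is due to Kluberg-Stern and Zuber [KZ], and its use in a contractible pair appears in [FPQ, BBHSS]. Treating the anomaly as part of a nilpotent vector field follows [FR, Fr]. That perturbative agreement controls the gauge anomaly is the theme of [Z3].

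## 2. Setting and statement

### 2.1 The classical theory

Let $M$ be a four-dimensional globally hyperbolic spacetime with compact Cauchy surfaces. It carries a principal bundle with semisimple Lie algebra $\mathfrak g$ and a background connection $\bar{\mathcal A}$, with covariant derivative $\bar\nabla$ and curvature $\bar{\mathcal F}$. The fields $\Phi$ and antifields $\Phi^\ddagger$ take values in the adjoint bundle:

| | $A$ | $B$ | $C$ | $\bar C$ | $A^\ddagger$ | $B^\ddagger$ | $C^\ddagger$ | $\bar C^\ddagger$ |
|---|---|---|---|---|---|---|---|---|
| dimension | 1 | 2 | 0 | 2 | 3 | 2 | 4 | 2 |
| ghost number | 0 | 0 | 1 | −1 | −1 | −1 | −2 | 0 |

We write $\langle\,,\rangle$ for the invariant form and suppress the volume form. Let $\mathcal A=\bar{\mathcal A}+A$, with covariant derivative $D$, and put

$$sA=DC,\qquad sC=-\tfrac12[C,C],\qquad s\bar C=B,\qquad sB=0,$$

$$\Psi=\int\langle\bar C,\bar\nabla^\mu A_\mu+\tfrac12B\rangle,\qquad S=S_{\rm YM}[\mathcal A]+s\Psi-\int\langle s\Phi,\Phi^\ddagger\rangle,$$

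$$(F,G)=\int\Big(\frac{\delta^RF}{\delta\Phi}\frac{\delta^LG}{\delta\Phi^\ddagger}-\frac{\delta^RF}{\delta\Phi^\ddagger}\frac{\delta^LG}{\delta\Phi}\Big).$$

Extend $s$ by $s=(S,\cdot)$. We keep the term of $S$ linear in $A$, so $(S,S)=0$ on every background, whether or not it solves the Yang–Mills equation.

Write the quadratic part of $S$ as $S_0=L_0+\theta$, where $L_0$ contains no antifields and $\theta$ is linear in fields and in antifields. Put

$$s_0=(S_0,\cdot),\qquad \kappa=(L_0,\cdot),\qquad V=S-L_0 .$$

For a compactly supported one-form $a$, let $\bar\delta_a$ and $\delta_a$ be the derivatives along $a$ with respect to $\bar{\mathcal A}$ and $A$. Then $\mathcal D_a=\bar\delta_a-\delta_a$ is the background derivative at fixed $\mathcal A$. It is flat and is a derivation of the antibracket. It annihilates $S_{\rm YM}$ and $s\Phi$, so

$$\mathcal D_aS=s\,\mathcal D_a\Psi. \tag{1}$$

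### 2.2 Schemes and quoted results

Throughout, $F$ is an even, compactly supported local functional depending smoothly on $\bar{\mathcal A}$. Grassmann-valued coefficients are allowed. Functions of $F$ are formal power series.

A *vector field* is a map $F\mapsto X(F)$ into local functionals. Its derivative along $G$ is $X'(F)[G]$, with the Koszul sign rule. Vector fields form a graded Lie algebra under

$$[X,Y](F)=X'(F)[Y(F)]-(-1)^{|X||Y|}\,Y'(F)[X(F)].$$

A local functional $G$ is a constant vector field, and $[X,G](F)=X'(F)[G]$.

Call $X$ *local* if $X(F)=\sum_{n\ge1}X_n(F^{\otimes n})/n!$, where the $X_n$ are polydifferential operators on Lagrangians, built covariantly and polynomially from the metric and the curvatures. Local vector fields and their identities extend to actions without cutoff, by evaluation on compactly supported configurations.

On every background, $L_0$ has a retarded Green operator $E$, since eliminating $B$ gives a normally hyperbolic system. It defines the off-shell free algebra with product $\star$, of which $\kappa$ is a derivation. Time-ordered products are collected in

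$$T(F)=\sum_n\frac{(i/\hbar)^n}{n!}\,T_n(F^{\otimes n}).$$

For an operator $K$ on sections of the bundle of free algebras, write

$$K\sim X\quad\text{if}\quad K\,T(F)=T'(F)[X(F)]\ \text{ for all }F.$$

The map $G\mapsto T'(F)[G]$ is injective because $T_1$ is, so $K$ determines $X$. Differentiating this relation and using the graded symmetry of $T''$ gives

$$K_1\sim X_1,\quad K_2\sim X_2\quad\Longrightarrow\quad[K_1,K_2]\sim[X_1,X_2].\tag{2}$$

A *scheme* is a choice of $T$ on all backgrounds satisfying the Hollands–Wald axioms, as in [TZ, §2.1]. These include causal factorization, the support property, local covariance and scaling. Ghost number and the grading $\mathrm{Deg}=2\deg_\hbar+\deg_{\Phi,\Phi^\ddagger}$ are preserved, and antifields are treated as smooth coefficients. Field independence and the single field axiom read

$$\partial_v\ \sim\ \partial_vF,\tag{FI}$$

$$\tfrac i\hbar\,\ell\star\ \sim\ \ell+\partial_{v_\ell}F.\tag{SF}$$

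Here $\partial_v$ is the derivative along a smooth configuration $v$ of fields and antifields, $\ell$ is an affine functional, and $v_\ell=E\,\delta\ell/\delta\Phi$.

Let a subscript $t$ refer to the background $\bar{\mathcal A}+ta$. The Møller map is

$$r_t\Phi=\Phi+E_t\big(\delta L_0/\delta\Phi-\delta L_{0,t}/\delta\Phi\big),\qquad r_t\Phi^\ddagger=\Phi^\ddagger .$$

Pull-back along $r_t$ is an isomorphism of free algebras. Its derivative at $t=0$ is a derivation $\delta^0_a$ on sections. *Perturbative agreement* is the condition

$$\delta_a^0+T'(0)[\bar\delta_aL_0]\star\ \sim\ \bar\delta_a(L_0+F).\tag{PA}$$

The retarded variation $\delta^{\rm r}_a$ of [TZ] is defined in the same way from $S_0$. Thus $\delta_a^{\rm r}=\delta^0_a-\partial_{v_\ell}$ with $\ell=\bar\delta_a\theta$. By (SF), condition (PA) is equivalent to the form used there:

$$\delta_a^{\rm r}+T'(0)[\bar\delta_aS_0]\star\ \sim\ \bar\delta_a(S_0+F).\tag{3}$$

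**Definition.** A local vector field $X$ is *intrinsic* if it commutes with the vector fields in (FI), (SF) and (PA). Equivalently, for even $\partial_v$,

$$\partial_vX(F)=X'(F)[\partial_vF],\qquad X'(F)[\ell]=0,\qquad \bar\delta_a X(F)=X'(F)[\bar\delta_a(L_0+F)].\tag{4}$$

In words, $X$ commutes with translations of the fields and depends only on the total action $L_0+F$ modulo affine terms.

We quote three facts about the free theory.

**Fact 1 (renormalization [HW1, HW2, Ho, Z1]).** Schemes exist. Let $z$ be a real local vector field that satisfies the first two equations of (4), treats antifields as coefficients, and preserves dimension and ghost number. Suppose $m\ge1$ and $\hbar^mz_n$ lowers $\mathrm{Deg}$ by $2(n-1)$. If $T$ is a scheme, so is $T\circ(\mathrm{id}+\hbar^mz)$.

**Fact 2 (anomalous master Ward identity [BD, Theorem 7]; see [Ho, FR] for curved spacetime).** In every scheme,

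$$\kappa\ \sim\ \mathcal M(F):=\tfrac12(L_0+F,L_0+F)+\Delta(F).$$

Here $\Delta=O(\hbar)$ is real and local. It preserves dimension, raises ghost number by one and removes one antifield, and $\Delta_n$ lowers $\mathrm{Deg}$ by $2(n-1)$.

**Fact 3 ([Z2], following [HW2]).** In dimension at most four, (PA) can be achieved if the Wick-ordered free current $\delta L_0/\delta\bar{\mathcal A}$ is covariantly conserved modulo the free field equations.

This criterion is written out in [Z2] for a Dirac field on arbitrary background connections. We use it for the present multiplet exactly as [TZ, Z3] do, and check its hypothesis by the argument of [Z3].

The classical divergence of the current vanishes on shell. After Hadamard point splitting, its pairing with a section $\xi$ is therefore on shell a c-number $\operatorname{tr}(\operatorname{ad}\xi\circ U)$. Here $U$ is a covariant scalar of dimension four, built from the Riemann tensor and $\operatorname{ad}\bar{\mathcal F}$. The candidates linear in $\bar{\mathcal F}$, namely $\bar\nabla^\mu\bar\nabla^\nu\bar{\mathcal F}_{\mu\nu}$ and $R^{\mu\nu}\bar{\mathcal F}_{\mu\nu}$, vanish identically. The others are scalar multiples of the identity and of $\operatorname{ad}\bar{\mathcal F}_{\mu\nu}\operatorname{ad}\bar{\mathcal F}^{\mu\nu}$. These are symmetric while $\operatorname{ad}\xi$ is skew, so the trace is zero. Hence some scheme satisfies (PA) on all backgrounds.

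### 2.3 The theorem

Let $\mathcal R\Subset\mathcal U$ be relatively compact open time slabs. Let $\mathcal S$ be the space of backgrounds that solve the Yang–Mills equation in $\mathcal U$ and agree with a reference connection outside a fixed compact set. As in [TZ], we work near a smooth point of $\mathcal S$ and treat sections algebraically.

Let $I$ be the cubic and quartic part of $S$, with a cutoff supported in $\mathcal U$ and equal to $1$ near $\overline{\mathcal R}$. For $\bar{\mathcal A}\in\mathcal S$, the two-point function is chosen so that $s_0$ is a $\star$-derivation on functionals supported in $\mathcal U$ [GW, WZ]. For $F$ supported there, the anomaly $\mathrm{An}(F)$, written $A(e_\otimes^F)$ in [TZ], is defined by

$$s_0\ \sim\ s_0F+\tfrac12(F,F)+\mathrm{An}(F).\tag{5}$$

**Theorem A.** *There is a scheme satisfying (PA) such that, for all $\bar{\mathcal A}\in\mathcal S$,*

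- **(A1)** *$\mathrm{An}(I)$ vanishes over $\mathcal R$;*
- **(A2)** *$\mathrm{An}'(I)[\bar\delta_a\Psi]=0$ for every $a$ supported in $\mathcal R$, whether or not $a$ solves the linearized equation.*

Condition (A1) is the absence of gauge anomalies. As in [Z3], it is imposed where the cutoff is constant. Condition (A2) is $A_1^{\rm int}(\bar\delta_a\Psi)=0$ in the notation of [TZ].

Put $T_W(F)=T(W)^{-1}\star T(W+F)$. The interacting algebra is generated by the coefficients of $T_I(F)$ with $F$ supported in $\mathcal R$. Given (A1), its BRST differential is the derivation $\mathsf s$, constructed after Lemma 2, that satisfies

$$\mathsf s\,T_I(F)=T_I'(F)[\mathcal Q(F)],\qquad \mathcal Q(F)=sF+\tfrac12(F,F)+\mathrm{An}(I+F)-\mathrm{An}(I).\tag{6}$$

On shell, $\mathsf s$ is $(i\hbar)^{-1}$ times the commutator with the renormalized BRST charge [Ta]. The charge enters [TZ] only through (6); see Remark 3.24 there.

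Let $\mathbf J$ be the ideal of functionals vanishing on solutions of $\delta S_0/\delta\Phi=0$. The observables are the ghost number zero cohomology of $\mathsf s$ on the interacting algebra modulo $\mathbf J$. As in [TZ], the local observable algebras are generated by the $T_I(F)$ with $\mathcal Q(F)=0$.

Put $G_a=\bar\delta_a(S_0+I)-\delta_aI$. Let $\eta$ be a smooth function equal to $1$ in the past and $0$ in the future, with $d\eta$ supported in $\mathcal R$. For a tangent vector field $a$ of $\mathcal S$, define

$$\mathfrak D_a=\delta_a^{\rm r}-\delta_a+(\,\cdot\,,\delta_a\Psi)+\big[\,T_I'(0)[G_{\eta a}],\ \cdot\ \big]_\star .$$

**Theorem B.** *In any scheme satisfying (PA), (A1) and (A2), the following hold, where $\equiv$ means equality modulo $\operatorname{Im}\mathsf s$.*

1. *$\mathfrak D_a$ is a derivation on sections of the interacting algebra. It preserves $\mathbf J$ and commutes with $\mathsf s$. On cohomology it is independent of $\eta$.*
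2. *If $F$ is supported in $\mathcal R$ and $\mathcal Q(F)=0$, then $\mathfrak D_aT_I(F)\equiv T_I'(F)[\mathcal D_a^\hbar(F)]$, where*
$$\mathcal D^\hbar_a(F)=\mathcal D_aF-(F,\mathcal D_a\Psi)-\big(\mathrm{An}'(I+F)-\mathrm{An}'(I)\big)[\bar\delta_a\Psi].\tag{7}$$
3. *For such $F$, $\big([\mathfrak D_a,\mathfrak D_{a'}]-\mathfrak D_{[a,a']}\big)T_I(F)\equiv0$.*

The functional (7) is supported in $\operatorname{supp}F$, and its last term is $O(\hbar)$. By its definition, $\mathfrak D_a$ is $C^\infty(\mathcal S)$-linear in $a$ and equals $\bar\delta_a$ on c-numbers. So $\mathfrak D$ is a flat connection on the observables. It preserves localization, and its classical limit is the operator $\hat{\mathcal D}_a=\mathcal D_a-(\cdot,\mathcal D_a\Psi)$ of [TZ].

Two terms appear with both signs in [TZ]. Our sign for $(\cdot,\delta_a\Psi)$ is that of their $\mathfrak D^0$, and our sign for the last term of (7) is that of their $\mathcal D^\hbar$.

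## 3. Three lemmas

From now on the scheme satisfies (PA).

**Lemma 1.** *$[\mathcal M,\mathcal M]=0$, and $\Delta$ is intrinsic.*

*Proof.* The first claim follows from $\kappa^2=0$ and (2).

Let $K\sim X$ be one of (FI), (SF), (PA). Then $[\kappa,K]$ is an operator of the same kind, or zero:

- $[\kappa,\partial_v]=-(\partial_vL_0,\cdot)$ is a derivative along a fixed antifield configuration.
- $[\kappa,\ell\star]=(\kappa\ell)\star$, and $\kappa\ell$ is linear.
- $\kappa$ commutes with $\delta_a^0$, because $(\delta L_{0,t}/\delta\Phi)\circ r_t=\delta L_0/\delta\Phi$. It also annihilates $T'(0)[\bar\delta_aL_0]$, which contains no antifields.

The vector fields in (FI), (SF) and (PA) do not involve $\hbar$. By (2), neither does $[\mathcal M,X]$. Its part of positive order in $\hbar$ is $[\Delta,X]$, which therefore vanishes. ∎

**Lemma 2.** *Let $K$ be a derivation with $K+c\,\star\sim X$ for a fixed section $c$. Suppose $X(W)=G_-+G_0+G_+$, where $\operatorname{supp}G_\pm$ does not meet $J^\mp(\operatorname{supp}F)$. Put $\tilde K=K+[T_W'(0)[G_-],\cdot\,]_\star$. Then*

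$$\big(\tilde K+T_W'(0)[G_0]\star\big)\,T_W(F)=T_W'(F)\big[X(W+F)-X(W)+G_0\big].$$

*Proof.* In the Leibniz rule the terms containing $c$ cancel, leaving

$$K\,T_W(F)=T_W'(F)[X(W+F)]-T'_W(0)[X(W)]\star T_W(F).$$

Now insert the causal factorizations

$$T'_W(F)[G_+]=T_W'(0)[G_+]\star T_W(F),\qquad T_W'(F)[G_-]=T_W(F)\star T_W'(0)[G_-].\qquad ∎$$

Apply this to (5) with $W=I$. By $(S,S)=0$ and (A1), $X(I)$ vanishes over $\mathcal R$, so we may take $G_0=0$. Then $\mathsf s:=\tilde K$ satisfies (6). This construction is Fröb's [Fr].

**Lemma 3.** *For $\bar{\mathcal A}\in\mathcal S$ and $F$ supported in $\mathcal U$, (5) holds with $\mathrm{An}(F)=\Delta(\theta+F)$.*

*Proof.* Let $W$ be $\theta$ with a cutoff equal to $1$ on $\mathcal U$. Since $W$ is quadratic, (4) shows that $\Delta(W)$ is a constant. It has ghost number one, so it is zero. Also $(S_0,S_0)=0$ over $\mathcal U$, because $S$ has no linear term there. Thus $\mathcal M(W)$ vanishes over $\mathcal U$. Lemma 2 gives a derivation $\tilde\kappa$ with

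$$\tilde\kappa\,T_W(F)=T_W'(F)\big[s_0F+\tfrac12(F,F)+\Delta(\theta+F)\big].$$

As $W$ is linear in $\Phi$, (SF) gives $\frac{d}{dt}T_{tW}(F)=-\partial_{v_W}T_{tW}(F)$. So $T_W=\tau\circ T$, where $\tau$ is the $\star$-automorphism translating $\Phi$ by $-v_W$. Hence

$$\tau^{-1}\tilde\kappa\,\tau\ \sim\ s_0F+\tfrac12(F,F)+\Delta(\theta+F).$$

Taking $F$ linear and using (4), we see that $\tau^{-1}\tilde\kappa\tau$ agrees with $s_0$ on linear functionals supported in $\mathcal U$. Both are continuous derivations, and linear functionals generate a dense subalgebra. So they agree on all functionals supported in $\mathcal U$. ∎

## 4. Proof of Theorem A

In this section the background is arbitrary.

### 4.1 One cocycle

Let $\omega$ be an odd, compactly supported external one-form of dimension one and ghost number one. Let $d=\int\omega\,\delta/\delta\bar{\mathcal A}$. Define an odd derivation $\sigma$ by

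$$\sigma\bar{\mathcal A}=\omega,\qquad\sigma A=b:=DC-\omega,\qquad\sigma\omega=\sigma\Phi^\ddagger=0,$$

and by $\sigma=s$ on $B,C,\bar C$. Then $\sigma\mathcal A=DC$, so $\sigma^2=0$ and $\sigma S_{\rm YM}=0$. The extended action is

$$L=S_{\rm YM}+\sigma\Psi-\int\langle\sigma\Phi,\Phi^\ddagger\rangle .$$

With $A^*=A^\ddagger+\bar\nabla\bar C$, it equals $S+d\Psi+\int\langle\omega_\mu,A^{*\mu}\rangle$. Explicitly,

$$L=S_{\rm YM}[\mathcal A]+\int\Big(-\langle b_\mu,A^{*\mu}\rangle+\tfrac12\langle[C,C],C^\ddagger\rangle+\langle B,\bar\nabla^\mu A_\mu+\tfrac12B-\bar C^\ddagger\rangle-\langle\bar C,[\omega^\mu,A_\mu]\rangle\Big).\tag{8}$$

Since $\tfrac12(L,L)=\int\sigma\Phi\;\delta^LL/\delta\Phi$, we have

$$dL+\tfrac12(L,L)=\sigma L=0.\tag{9}$$

Hence $\hat s=d+(L,\cdot)$ is a differential. By (8), it acts on the *reduced variables* $y=(\mathcal A,C,A^*,C^\ddagger,A,b)$ as follows:

$$\begin{aligned}
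\hat s\mathcal A&=DC,&\hat sC&=-\tfrac12[C,C],\\
\hat sA^*&=\frac{\delta S_{\rm YM}}{\delta\mathcal A}-[C,A^*],\qquad&\hat sC^\ddagger&=-D_\mu A^{*\mu}-[C,C^\ddagger],\\
\hat sA&=b,&\hat sb&=0.
\end{aligned}\tag{10}$$

In $\hat sA^*$, the terms $-\bar\nabla B-[\omega,\bar C]$ of $\hat sA^\ddagger$ cancel against $\hat s(\bar\nabla\bar C)$.

Let $\mathcal C^k$ be the space of integrals of covariant differential polynomials in $y$ of dimension four and ghost number $k$. Covariant means that $\mathcal A$ enters only through $D$ and its curvature, and that all indices are contracted invariantly. Put

$$\alpha=\Delta(L-L_0)=\Delta(V+d\Psi).$$

The second equality holds because $\Delta$ ignores affine terms. By the gradings in Fact 2, $\alpha$ is a finite sum at each order in $\hbar$.

**Lemma 4.** *We have $\alpha\in\hbar\,\mathcal C^1[[\hbar]]$, and $\alpha$ is at most linear in $\omega$. Its leading coefficient in $\hbar$ is $\hat s$-closed.*

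*Proof.* Let $v$ be a translation of $B$, $B^\ddagger$ or $\bar C^\ddagger$, or the translation of $(\bar C,A^\ddagger)$ by $(\xi,-\bar\nabla\xi)$. It leaves the cubic and quartic terms of (8) unchanged. So $\partial_v(L-L_0)$ is affine, and $\partial_v\alpha=0$ by (4). Thus $\alpha$ depends only on $\bar{\mathcal A},\omega,A,C,A^*,C^\ddagger$. Substituting $\bar{\mathcal A}=\mathcal A-A$ and $\omega=DC-b$ puts its coefficients in $\mathcal C^1$.

A term of ghost number one with two factors $\omega$ must contain $A^*$ or $C^\ddagger$. It would have dimension at least five, so there is none.

Finally, $\mathcal M(L-L_0)=\alpha-dL$ by (9). Applying $d$ and using (4) gives $d\alpha=-\mathcal M'[dL]$, where derivatives are taken at $L-L_0$ and the sign arises because $d$ and $\mathcal M$ are odd. By Lemma 1,

$$0=\mathcal M'[\alpha-dL]=\hat s\alpha+\Delta'[\alpha].$$

The last term is of higher order in $\hbar$ than $\alpha$. ∎

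### 4.2 The cocycle is trivial

**Lemma 5.** *Every $\hat s$-closed $\zeta\in\mathcal C^1$ equals $\hat s\beta$ for some $\beta\in\mathcal C^0$ in which every term contains $A$, $A^*$ or $C^\ddagger$.*

*Proof.* Let $h=\int A\,\delta/\delta b$, taken in the variables $y$. By (10), $\hat sh+h\hat s$ counts the degree in $(A,b)$, and $\hat s$ preserves this degree. So the component $\zeta_n$ of degree $n>0$ equals $\hat s(h\zeta_n/n)$. We may therefore assume that $\zeta$ does not contain $A$ or $b$.

Dimension counting and integration by parts now give

$$\zeta=\int\big(\langle C^\ddagger,u_3\rangle+\langle A^{*\mu},u_{2,\mu}\rangle+\langle u_0,C\rangle\big).$$

Here $u_3$ is cubic in the undifferentiated $C$, $u_2$ is bilinear in $C$ and $DC$, and $u_0$ is a covariant function of $\mathcal A$ and the metric.

On $\mathfrak g$-valued polynomials in $C$ and $DC$, put $\gamma u=\hat su+[C,u]$. Since $\hat s(DC)=0$, this is the Chevalley–Eilenberg differential of the adjoint representation, with $DC$ inert. Let $e_j,e^j$ be dual bases for the Killing form. Whitehead's homotopy $k=\sum_j\operatorname{ad}(e^j)\,\partial/\partial C^j$ is covariant and satisfies

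$$\gamma k+k\gamma=\sum_j\operatorname{ad}(e^j)\operatorname{ad}(e_j)=1.$$

We remove the three terms of $\zeta$ in turn, using (10).

- The coefficient of $C^\ddagger$ in $\hat s\zeta=0$ is $\gamma u_3$, so $u_3=\gamma ku_3$. Subtracting $\hat s\int\langle C^\ddagger,ku_3\rangle$, we may assume $u_3=0$.
- The coefficient of $A^*$ is then $-\gamma u_2$, so $u_2=\gamma ku_2$. Adding $\hat s\int\langle A^{*\mu},ku_{2,\mu}\rangle$, we may assume $u_2=0$.
- Now $\hat su_0=[u_0,C]$ gives $0=\hat s\zeta=\tfrac12\int\langle u_0,[C,C]\rangle$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, this forces $u_0=0$. ∎

### 4.3 The counterterm is a change of scheme

**Lemma 6.** *For $\beta$ as in Lemma 5 and $m\geq1$, there is an intrinsic $z$ satisfying the hypotheses of Fact 1 with $z(L-L_0)=\beta$.*

*Proof.* We recover the variables $y$ from the Hessian of $L$ by a rule that makes sense for every action $\mathcal L=L_0+F$.

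At a given configuration, the second derivative of $\mathcal L$ with respect to two of the fields is a differential operator. Denote these blocks by $H_{BA}$, $H_{\bar CC}$, and so on. Given a connection $\Gamma$, each block expands uniquely in symmetrized $\Gamma$-covariant derivatives. Let $\pi:\operatorname{End}\mathfrak g\to\mathfrak g$ be the equivariant left inverse of $\operatorname{ad}$ given by $\pi(U)=\sum_je^j\operatorname{tr}(\operatorname{ad}(e_j)U)$.

*The connection.* Define $\Gamma=\Gamma_{\mathcal L}$ by requiring that $\pi$ annihilate the zeroth-order coefficient $H^{\Gamma,0}_{BA}(\mathcal L)$. Write $\Gamma=\bar{\mathcal A}+w$. Since $H_{BA}(L_0)=\bar\nabla=\nabla^\Gamma-\operatorname{ad}w$, the condition reads

$$w=\pi\,H_{BA}^{\bar{\mathcal A}+w,\,0}(F).$$

Iteration gives a unique solution as a formal series in $F$, and each order is a covariant differential polynomial. The defining condition involves only $\mathcal L$. By uniqueness, $\Gamma_{\mathcal L}$ does not change when $\bar{\mathcal A}$ is varied at fixed $\mathcal L$. For $\mathcal L=L$ we have $H_{BA}(F)=0$, so $\Gamma_L=\bar{\mathcal A}$.

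*The other variables.* By (8), four further blocks of $L$ are, up to fixed signs:

| block | operator | coefficients give |
|---|---|---|
| $H_{\bar CC}$ | $\bar\nabla^\mu\bar\nabla_\mu+\operatorname{ad}(A^\mu)\bar\nabla_\mu+\operatorname{ad}(\bar\nabla^\mu A_\mu)$ | $A$ (order 1) |
| $H_{\bar CA}$ | $\operatorname{ad}(C)\bar\nabla^\mu+\operatorname{ad}(\bar\nabla^\mu C-\omega^\mu)$ | $C$ (order 1), $\bar\nabla C-\omega$ (order 0) |
| $H_{AC}$ | $\operatorname{ad}(A^*)$ | $A^*$ (order 0) |
| $H_{CC}$ | $\operatorname{ad}(C^\ddagger)$ | $C^\ddagger$ (order 0) |

For general $\mathcal L$, define the quantities in the last column by applying $\pi$ to the same coefficients, taken relative to $\Gamma_{\mathcal L}$. For $C$, also take a quarter of the metric trace. Complete the list by $\mathcal A=\Gamma+A$ and $b=(\bar\nabla C-\omega)+[A,C]$. This defines local expressions $y_{\mathcal L}$ with $y_L=y$.

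Next, linearize $A_{\mathcal L}$ with respect to $A$. Let $g_{\mathcal L}$ be the normalized trace of the zeroth-order coefficient of this operator, relative to $\Gamma_{\mathcal L}$. Then $g_L=1$. Writing $\beta=\int p(y)$, set

$$z(F)=\int g_{\mathcal L}^{\,2m-2}\,p(y_{\mathcal L}),\qquad\mathcal L=L_0+F.$$

*Verification.* Clearly $z(L-L_0)=\beta$. The expressions $A_{\mathcal L}$, $A^*_{\mathcal L}$, $C^\ddagger_{\mathcal L}$ vanish where $F$ does, so $z(0)=0$ and $z$ is local. It is real and does not differentiate with respect to antifields. It depends on $\bar{\mathcal A}$, $F$ and the configuration only through the second and third derivatives of $\mathcal L$ at that configuration. Hence it is intrinsic.

The coefficient of order $n$ in $H_{\phi\phi'}$ has dimension $4-\dim\phi-\dim\phi'-n$ and ghost number $-\operatorname{gh}\phi-\operatorname{gh}\phi'$. These agree with the dimension and ghost number of the variable it defines, so $z$ preserves both.

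Finally, each term of $z_n$ has two field derivatives for each factor $F$ and one more for each factor $g_{\mathcal L}$. So $\hbar^mz_n$ lowers $\mathrm{Deg}$ by $2n+(2m-2)-2m=2(n-1)$. ∎

### 4.4 The induction

Start from a scheme with (PA), and suppose $\alpha=\hbar^m\alpha_m+O(\hbar^{m+1})$. By Lemmas 4 and 5, $\alpha_m=-\hat s\beta$. Take $z$ from Lemma 6 and put $Z=\mathrm{id}+\hbar^mz$. By Fact 1, $\tilde T=T\circ Z$ is a scheme.

It also satisfies (PA). Indeed, for $X(F)=\bar\delta_a(L_0+F)$, the last equation of (4) says $Z'(F)[X(F)]=X(Z(F))$. So the operator in (PA) acts on $\tilde T$ through the same $X$. The case $F=0$ shows that $\tilde T'(0)[\bar\delta_aL_0]=T'(0)[\bar\delta_aL_0]$.

Fact 2 for the two schemes gives $Z'(F)[\tilde{\mathcal M}(F)]=\mathcal M(Z(F))$. At $F=L-L_0$, modulo $\hbar^{m+1}$, equations (9) and (4) yield

$$\tilde\alpha-\alpha=\hbar^m\big((L,\beta)-z'[\tfrac12(L,L)]\big)=\hbar^m\big((L,\beta)+z'[dL]\big)=\hbar^m\hat s\beta .$$

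Thus $\tilde\alpha=O(\hbar^{m+1})$. The iteration converges $\hbar$-adically to a scheme with (PA) and $\alpha=0$.

The parts of $\alpha$ of degree zero and one in $\omega$ give $\Delta(V)=0$ and $\Delta'(V)[\bar\delta_a\Psi]=0$. Over $\mathcal R$ we have $V=\theta+I$ up to affine terms. Lemma 3 and locality now give (A1) and (A2). ∎

## 5. Proof of Theorem B

**Step 1: local functionals.** Put $\psi_a=\mathcal D_a\Psi$ and consider the vector fields

$$\mathcal Q^\circ(F)=\mathcal M(V+F),\qquad Y_a(F)=\mathcal D_a(S+F),$$

$$\mathcal D_a^\circ=Y_a-[\mathcal Q^\circ,\psi_a],\qquad N^\circ=[[\mathcal Q^\circ,\psi_a],\psi_{a'}].$$

By Lemma 1, $\mathcal Q^\circ$ commutes with itself and with $Y_a$, and hence with $\mathcal D_a^\circ$. Flatness of $\mathcal D$ gives

$$[Y_a,Y_{a'}]=Y_{[a,a']},\qquad [Y_a,\psi_{a'}]-[Y_{a'},\psi_a]=\psi_{[a,a']}.$$

The Jacobi identity then gives

$$[\mathcal D^\circ_a,\mathcal D^\circ_{a'}]-\mathcal D^\circ_{[a,a']}=\big[\mathcal Q^\circ,\ N^\circ-[Y_a,\psi_{a'}]+[Y_{a'},\psi_a]+\psi_{[a,a']}\big]=[\mathcal Q^\circ,N^\circ].$$

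By (1), (4) and $(\psi_a,\psi_{a'})=0$, the values at $F=0$ are

$$\mathcal Q^\circ(0)=\Delta(V),\qquad\mathcal D_a^\circ(0)=-\Delta'(V)[\bar\delta_a\Psi],\qquad N^\circ(0)=\pm\Delta''(V)[\bar\delta_a\Psi,\bar\delta_{a'}\Psi].$$

These vanish over $\mathcal R$: the first two by Lemma 3, (A1) and (A2), and the third because $\alpha$ is at most linear in $\omega$.

Restrict to $F$ supported in $\mathcal R$ and subtract these values. By locality, this changes the brackets only by terms independent of $F$. By Lemma 3, the resulting vector fields are $\mathcal Q$ of (6), $\mathcal D^\hbar_a$ of (7), and a support-preserving field $N$. All three vanish at $F=0$, so

$$[\mathcal Q,\mathcal Q]=0,\qquad[\mathcal Q,\mathcal D_a^\hbar]=0,\qquad[\mathcal D^\hbar_a,\mathcal D^\hbar_{a'}]-\mathcal D^\hbar_{[a,a']}=[\mathcal Q,N].\tag{11}$$

Write $\sim_I$ for the relation $\sim$ with $T_I$ in place of $T$. It also satisfies (2). In particular, $\mathsf s^2=0$.

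**Step 2: dependence on $\eta$.** Let $\chi$ be a smooth function supported in $\mathcal R$. Put $\rho=\bar\delta_{\chi a}\Psi$ and $c=T_I'(0)[\rho]$. The part of (1) of degree at least two in the fields and antifields reads $G_{\chi a}=s\rho$. By (A2), $s\rho=\mathcal Q'(0)[\rho]$. So (6) gives

$$T'_I(0)[G_{\chi a}]=\mathsf s\,c.\tag{12}$$

Two choices of $\eta$ differ by such a $\chi$. The corresponding operators $\mathfrak D_a$ therefore differ by $[\mathsf sc,\cdot\,]_\star=[\mathsf s,[c,\cdot\,]_\star]$. This operator preserves the interacting algebra, commutes with $\mathsf s$ and vanishes on cohomology. So in what follows we may choose $\eta$ freely.

**Step 3: action on generators.** Take $\chi=1$ on an open slab containing $\operatorname{supp}F$. Split $1-\chi=\eta+\eta_+$ into its past and future parts.

The operator $\delta_a-(\cdot,\delta_a\Psi)$ is $\partial_v$, where $v$ has the components $A=a$ and $\bar C^\ddagger=\bar\nabla^\mu a_\mu$. By (3) and (FI), Lemma 2 applies to

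$$K=\delta_a^{\rm r}-\partial_v,\qquad X(F)=\bar\delta_a(S_0+F)-\partial_vF,\qquad W=I.$$

Since $I$ does not contain $\bar C^\ddagger$, we have $X(I)=G_{\eta a}+G_{\chi a}+G_{\eta_+a}$, and $\tilde K=\mathfrak D_a$. Using (12), we obtain

$$\mathfrak D_a+(\mathsf sc)\star\ \ \sim_I\ \ \mathcal D_aF+(F,\delta_a\Psi)+s\rho\ =\ \big(\mathcal D^\hbar_a+[\mathcal Q,\rho]\big)(F).\tag{13}$$

The equality follows from (7), (A2) and $[\mathcal Q,\rho](F)=s\rho+(F,\rho)+\mathrm{An}'(I+F)[\rho]$, because $\chi=1$ near $\operatorname{supp}F$.

**Step 4: part 1.** The operator $\mathfrak D_a$ is a sum of derivations, and by (13) it preserves the interacting algebra. By (11), $\mathcal Q$ commutes with the right side of (13). Also $\mathsf s$ commutes with $(\mathsf sc)\star$. By (2), $[\mathsf s,\mathfrak D_a]$ vanishes on the generators, and hence everywhere.

Inner derivations preserve $\mathbf J$. So does $\delta_a^{\rm r}$, because its Møller map takes solutions to solutions. Finally, $v$ solves $\delta S_0/\delta\Phi=0$ in $\mathcal U$, because $a$ solves the linearized Yang–Mills equation there. Thus $v|_{\mathcal U}$ extends to a global solution. Interacting functionals are supported in $\mathcal U$, so $\partial_v$ preserves $\mathbf J$ on them.

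**Step 5: parts 2 and 3.** Let $\mathcal Q(F)=0$. Then $\mathsf sT_I(F)=0$. For any vector field $X$ with values supported in $\mathcal R$, differentiating (6) along $X(F)$ gives

$$T_I'(F)\big[[\mathcal Q,X](F)\big]=\mathsf s\big(T_I'(F)[X(F)]\big)\equiv0.\tag{14}$$

Also $(\mathsf sc)\star T_I(F)=\mathsf s(c\star T_I(F))\equiv0$. So (13) proves part 2.

By (11), $F+\epsilon\,\mathcal D_{a'}^\hbar(F)$ again solves $\mathcal Q=0$ when $\epsilon^2=0$, so the proof of part 2 applies to it. Since $\mathfrak D_a$ preserves $\operatorname{Im}\mathsf s$, the coefficient of $\epsilon$ gives

$$\mathfrak D_a\mathfrak D_{a'}T_I(F)\equiv T_I''(F)\big[\mathcal D_a^\hbar(F),\mathcal D_{a'}^\hbar(F)\big]+T_I'(F)\big[(\mathcal D_a^\hbar)'(F)[\mathcal D^\hbar_{a'}(F)]\big].$$

Antisymmetrize in $a,a'$ and use (11) and (14):

$$\big([\mathfrak D_a,\mathfrak D_{a'}]-\mathfrak D_{[a,a']}\big)T_I(F)\equiv T_I'(F)\big[[\mathcal Q,N](F)\big]\equiv0 .$$

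This proves part 3. ∎
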